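\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\bS}{\mathbf S}
\newcommand{\bz}{\mathbf z}
\newcommand{\fg}{\mathfrak g}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Infinitely many positive solutions to scalar field equations with large anisotropic long-range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $-\Delta u+V(x)u=f(u)$ in $\RN$, where $f(u)=u\log u^2$ or $f$ is a subcritical power, and $V-V_\infty\sim a(x/|x|)|x|^{-m}$ with $0<m<1$ and $a>0$. The potential is neither small nor asymptotically radial. We construct positive solutions with $k$ bumps for every large $k$, and one with infinitely many bumps. For $N=2,3$ the profile $a$ may be any analytic function without continuous rotational symmetry. For all $N\ge3$ we treat smooth tails, not necessarily homogeneous, under an explicit rank condition that holds for generic profiles. The bumps form a closed chain from which open chains hang. The lengths of the hanging chains serve as controls, and an equilibrium is found by Poincar\'e recurrence and geometric control theory.
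\end{abstract}

\section{Introduction}

The Schr\"odinger equation $i\psi_t=\Delta\psi-W(x)\psi+f(\psi)$ is a basic model for condensates and for light in nonlinear media. Besides powers, an important nonlinearity is the logarithmic one of Bia\l ynicki-Birula and Mycielski \cite{BM}. Standing waves $\psi=e^{i\omega t}u(x)$ lead, with $V=W-\omega$, to
\begin{equation}\label{P}\tag{$P$}
-\Delta u+V(x)u=f(u),\qquad u>0\ \text{ in }\RN .
\end{equation}
Throughout, $N\ge2$, and either $f(u)=u\log u^2$, or $f(u)=|u|^{p-1}u$ with $p>1$ and $(N-2)p<N+2$.

Suppose that $V$ tends slowly to $V_\infty$ from above. Cerami, Passaseo and Solimini \cite{CPS1,CPS2} proved in the power case that \eqref{P} has solutions with any finite number of bumps, and one with infinitely many, provided $V-V_\infty$ is \emph{small}; see also \cite{AW}. Liu, Wei and Zou \cite{LWZ} obtained the logarithmic counterpart, again under a smallness condition. Del Pino, Wei and Yao \cite{dPWY} expressed the belief that smallness is unnecessary. They also pointed out that even the existence of one positive solution is open for a general potential with a limit, since the theorems of \cite{BLi,BL} require exponential convergence.

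Progress on large potentials has centred on the conjecture of Wei and Yan \cite{WY}, which concerns $V=V_\infty+a|x|^{-m}+O(|x|^{-m-\sigma})$ with a \emph{constant} $a>0$. After \cite{DS,dPWY,HLWW}, Zhang \cite{Zh} proved it for powers whenever $m+\sigma\ge1$. Molle and Passaseo announced a general result in \cite{MP1}; their full proof \cite{MP2} assumes, among other things, that the oscillation of $V$ on large spheres is exponentially small. In all of these proofs the oscillation of $V$ on $\{|x|=R\}$ is $O(1/R)$. This threshold has a reason. Beyond it, the angular variation of $V$ changes the energy of a ring of radius $R$ by more than the energy of a whole bump, so energy estimates no longer separate minimax levels from the levels where compactness fails.

We treat potentials beyond this threshold. We always assume
\begin{equation}\label{A1}\tag{A$_1$}
V\in L^\infty(\RN),\qquad V_0:=\inf V>0,\qquad V\text{ is $C^1$ outside a ball}.
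\end{equation}
In the logarithmic case $V_0>0$ is no restriction, because multiplying $u$ by a constant adds a constant to $V$. Let $U$ be the ground state for the constant potential $V_\infty$. By \emph{$k$-bump solutions} we mean solutions $u_k\in H^1(\RN)$ of \eqref{P} such that, for some points $z_i^k$,
\[
\Big|u_k-\sum_{i=1}^kU(\cdot-z^k_i)\Big|_\infty\to0,\qquad \min_{i\ne j}|z_i^k-z_j^k|\to\infty\qquad(k\to\infty).
\]

\begin{theorem}\label{thm1}
Let $N\in\{2,3\}$ and $0<m<1$. Assume \eqref{A1} and
\[
V(x)=V_\infty+\frac{a(x/|x|)}{|x|^m}+r(x),\qquad |r|+|x||\nabla r|=o(|x|^{-m})\ \text{ as }|x|\to\infty,
\]
where $a>0$ is real-analytic and not invariant under any one-parameter group of rotations. Then \eqref{P} has a $k$-bump solution for every large $k$.
\end{theorem}

For $N=2$ the last assumption says only that $a$ is not constant. Our second result needs neither homogeneity nor analyticity. We assume that for some $m\in(0,1)$ and some unbounded set $\mathcal R\subset(1,\infty)$,
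\begin{equation}\label{A2}\tag{A$_2$}
\begin{gathered}
R^m\big(V(Rx)-V_\infty\big)\to w(x)\ \text{ in }C^1_{\rm loc}(\RN\setminus\{0\})\ \text{ as }\mathcal R\ni R\to\infty,\\
w\in C^\infty(\RN\setminus\{0\}),\qquad C^{-1}\le|x|^mw\le C,\qquad\nabla w\ne0 .
\end{gathered}
\end{equation}

\begin{definition}{\rm
Consider the operators $X_1=y\cdot\nabla_x$ and $Y=\nabla w(x)\cdot\nabla_y$ on functions of $\zeta=(x,y)$. Let $\cQ$ consist of the functions $G$ obtained from $|y|^2$ by applying a finite sequence of them, and let $\deg G$ be the number of $Y$'s used. We call $w$ \emph{asymmetric at $\zeta$} if the linear equations
\begin{equation}\label{asym}
\nabla G(\zeta)\cdot J=c\,(\deg G)\,G(\zeta)\qquad(G\in\cQ)
\end{equation}
have no nonzero solution $(J,c)\in\R^{2N}\times\R$. We call $w$ \emph{asymmetric} if this holds on a dense set.}
\end{definition}

An infinitesimal rigid motion that preserves $\nabla w$ up to a factor produces a solution of \eqref{asym}, which explains the name. Asymmetry at $\zeta$ is the nonvanishing of some minor. It is therefore an open condition, and for analytic $w$ it need only be checked at one point.

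\begin{theorem}\label{thm2}
Let $N\ge3$. Assume \eqref{A1} and \eqref{A2}, with $w$ asymmetric. Then \eqref{P} has $k$-bump solutions for infinitely many $k$. If $\mathcal R=(1,\infty)$, it has them for every large $k$.
\end{theorem}

In every dimension, $a(x/|x|)|x|^{-m}$ is asymmetric for generic smooth $a>0$. So is $(x\cdot Ax)^{-m/2}$ whenever $A>0$ is symmetric with distinct eigenvalues. See Proposition \ref{prop:asym}.

\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm1} or \ref{thm2}, \eqref{P} has a bounded solution $u$ with infinitely many bumps. That is, there are points $z_i$ with $\inf_{j\neq i}|z_i-z_j|\to\infty$ and $u(z_i+\cdot)\to U$ locally uniformly as $i\to\infty$.
\end{theorem}

As in \cite{LWZ}, the substitution $u\mapsto e^{\lambda/2}u$ gives normalized solutions.

\begin{corollary}
Under the same assumptions, for every $\mu>0$ the problem $-\Delta u+(V+\lambda)u=u\log u^2$, $\int u^2=\mu$, has infinitely many solutions $(\lambda,u)$ with $u>0$.
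\end{corollary}

\begin{remark}{\rm
The potential may be changed on any bounded set, subject only to \eqref{A1}. To our knowledge, not even one positive solution was known for these classes, for either nonlinearity. We do not settle the general questions of \cite{dPWY}: we use the gradient of $V$ at infinity, and we exclude tails with a continuous symmetry. In particular our theorems complement that of \cite{Zh} and do not contain it.}
\end{remark}

\subsection{Sketch of the proofs}

Neighbouring bumps attract each other, while the potential pushes them outward. On a large scale, a closed chain of bumps therefore behaves like a heavy inextensible string,
\begin{equation}\label{S}
\dot x=y/|y|,\qquad \dot y=\rho(s)\nabla w(x),
\end{equation}
with tension $y$ and density $\rho\equiv1$. For radial $w$ there are circular solutions, which give the rings of \cite{WY,dPWY}. For general $w$ no closed solution is at hand.

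Our main idea is to hang open chains of bumps, called \emph{pendants}, from the string. This makes $\rho\ge1$ a control, available wherever the string is nearly orthogonal to $\nabla w$. We use it to close the string, to remove self-intersections, and to make the closed solution nondegenerate. After that, rough information on the interactions is enough for Brouwer's theorem. No differentiability of the energy is needed, so both nonlinearities are treated together.

Chains and networks of bumps appear in \cite{Ma,AMPW}, and a continuum limit for rings in \cite{dPWY}. From control theory we borrow Krener's maximal rank argument \cite{Kr} and the use of recurrence by Lobry \cite{Lo} and Bonnard \cite{Bo}. Rifford and Ruggiero \cite{RR} used control theory to make closed orbits nondegenerate by perturbing the potential. Here the potential is fixed, and the control is part of the solution.

\subsection{Notation and structure of the paper}

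We write $\hat y=y/|y|$, and $|\cdot|_\infty$ for the supremum norm. The letters $C$ and $\kappa$ denote large and small positive constants. Section \ref{sec2} contains preliminaries. Section \ref{sec3} solves \eqref{S}, and Section \ref{sec4} estimates the forces between bumps. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec5}, and Theorem \ref{thm3} in Section \ref{sec6}.

\section{Preliminary results}\label{sec2}

The following facts are known; see \cite{dAMS} for the logarithm and \cite[Lemma 3.1]{dPWY} for powers.

\begin{lemma}\label{lem:U}
The equation $-\Delta U+V_\infty U=f(U)$ has a positive, radially decreasing solution $U\in H^1(\RN)$. Every bounded solution of $-\Delta\varphi+(V_\infty-f'(U))\varphi=0$ is a linear combination of the $\partial_jU$. For the logarithm, $U=e^{(V_\infty+N-|x|^2)/2}$. For powers, $U'(r)/U(r)\to-\sqrt{V_\infty}$ as $r\to\infty$.
\end{lemma}

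\begin{proposition}\label{prop:asym}
Let $w=a(x/|x|)|x|^{-m}$ with $a>0$ smooth.
\begin{itemize}
\item[(1)] Under the assumptions of Theorem \ref{thm1}, $w$ is asymmetric.
\item[(2)] If $A>0$ is symmetric with distinct eigenvalues, then $w^*=(x\cdot Ax)^{-m/2}$ is asymmetric. The profiles with $w$ asymmetric form a residual set in the $C^\infty$ topology.
\end{itemize}
\end{proposition}

\begin{proof}
Put $g=\nabla w$ and $H=D^2w$. Given $(J,c)$, let $\delta$ be the derivative at $\e=0$ when $\zeta$ is replaced by $\zeta+\e J$ and $w$ by $(1-\e c)w$. Then \eqref{asym} reads $\delta G=0$ for all $G\in\cQ$.

(1) Choose $\zeta$ at which $y,g$ (if $N=2$) or $y,g,Hy$ (if $N=3$) form a basis. This is possible for $N=3$, since otherwise $\{w=1\}$ is totally umbilic, hence a sphere, and $a$ is axially symmetric. Suppose $(J,c)\ne0$ solves \eqref{asym} at $\zeta$. Starting from $\zeta$, follow arcs of the flows of $\pm X_1$ and $\pm Y$ within a small neighbourhood, and apply $\delta$ along the resulting path. Since $\cQ$ is stable under $X_1$ and $Y$, analyticity shows that $\delta G=0$ persists.

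The span of $\cQ$ contains $|y|^2$, $y\cdot g$, $|g|^2$ and
\[
|Hy|^2=\tfrac12X_1^2|g|^2-\tfrac13YX_1^2(y\cdot g).
\]
The first three give a unique skew matrix $\Omega$ with $\delta y=\Omega y$ and $\delta g=\Omega g$. On a $Y$-arc, $\dot y=g$ and $\dot g=0$, so $\dot\Omega y=\dot\Omega g=0$. On an $X_1$-arc, $\dot y=0$ and $\dot g=Hy$, so $\dot\Omega y=0$ and $0=\dot g\cdot\delta\dot g=Hy\cdot\dot\Omega g$. In both cases $\dot\Omega=0$. Hence $\Omega$ is constant, and $\delta x=\Omega x+b$ with $b$ constant. As $\delta g=H\delta x-cg$, we get
\[
\nabla\big((\Omega x+b)\cdot g-cw\big)=0
\]
at every point $x$ reached. These points contain an open set by the orbit theorem \cite{AS}, because $X_1$, $[Y,X_1]$ and $[X_1,[Y,X_1]]$ have $x$-components $y$, $g$ and $2Hy$. So the identity holds everywhere.

Separating homogeneous parts gives $b\cdot g=0$ and $\Omega x\cdot g=cw$. The first forces $b=0$, since $w$ is positive and decays. The second gives $c=0$ at a maximum of $a$. Thus $\Omega\neq0$ generates rotations preserving $a$, a contradiction.

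(2) Take $A={\rm diag}(\lambda_i)$, all $x_i\ne0$, and $y$ not parallel to $x$. Let $J=(\xi,\pi)$ and $c$ solve \eqref{asym} for $w=w^*$. From $\delta X_1^k(y\cdot g)=0$ we see that $\delta[w(x+sy)]$ does not depend on $s$. It tends to $0$ as $s\to\infty$, so $\delta w=0$.

Set $w_1=w$ and $w_{j+1}=g\cdot\nabla w_j=YX_1w_j$. Then $\xi\cdot\nabla w_j=jcw_j$ for all $j\ge1$. Let $Q_j=x\cdot A^jx$ and $q_j=Q_j/Q_1^j$. We have $w_2=m^2w^2q_2$ and $g\cdot\nabla q_j=-2mw(q_{j+1}-jq_2q_j)$. So $w_j/w^j$ is a nonzero multiple of $q_j$ plus a polynomial in $q_2,\dots,q_{j-1}$. It follows that $\xi\cdot\nabla q_j=0$ for all $j$. With $\theta=\xi\cdot\nabla\log Q_1$, this says
\[
\sum_i\lambda_i^j\,(2x_i\xi_i-j\theta x_i^2)=0\qquad(j\ge1).
\]
Hence $\xi=0$, and then $c=0$. Now $\delta X_1w_j=0$ gives $\pi\cdot\nabla w_j=0$, and the same computation yields $\pi=0$.

Finally, take a countable dense set of such points $\zeta$. At each, a minor that is nonzero for $w^*$ is a nonzero polynomial in $\e$ when evaluated on $w+\e w^*$. So asymmetry at each of these points is an open and dense condition on $a$.
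\end{proof}

\section{The control argument}\label{sec3}

System \eqref{S} is Hamiltonian on $\{x\ne0,\ y\ne0\}$, with Hamiltonian $|y|-\rho(s)w$ and vector field $X_0+\rho Y$, where $X_0=\hat y\cdot\nabla_x$. Put
\[
X=X_0+Y,\qquad \cL=\{|\hat y\cdot\nabla w|<\tfrac14|\nabla w|\}.
\]
Let $\cG$ be the open dense subset of $\cL$ where $w$ is asymmetric.

A solution of \eqref{S} on a compact interval is \emph{admissible} if $\rho\ge1$ is piecewise smooth and $(x,y)\in\cL$ on the closure of $\{\rho>1\}$. This property survives small changes of the initial point. A \emph{loop} is a solution on $\R/L\mathbb Z$. It is \emph{simple} if $x$ is injective. It is \emph{nondegenerate} if $1$ is not an eigenvalue of the linearized period map, with $\rho$ kept fixed.

\begin{proposition}\label{prop:loop}
Under the assumptions of Theorem \ref{thm1} or \ref{thm2}, there is a simple, nondegenerate, admissible loop.
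\end{proposition}

\subsection{Regular blocks}

For $J,J'\in\R^{2N}$ we write $JG=\nabla G(\zeta)\cdot J$ and
\[
\mathcal DG=D^2G(\zeta)(J,J)+\nabla G(\zeta)\cdot J'.
\]
Thus $\mathcal D$ is the second derivative along a curve through $\zeta$. Diffeomorphisms map nonzero operators of this form to nonzero operators of this form.

\begin{lemma}\label{lem:alg}
Let $\zeta\in\cG$. If $\mathcal D$ annihilates all functions $Z_1\cdots Z_k|y|$ with $k\ge0$ and $Z_i\in\{X_0,Y\}$, then $J=J'=0$.
\end{lemma}

\begin{proof}
Let $\Psi_t$ be a composition of flows of $X_0$ and $Y$ with times $t=(t_1,\dots,t_k)$. Put $Q=|y+\mu\nabla w|^2\circ\Psi_t$. By assumption, the Taylor series of $\mathcal D\sqrt Q$ in $(t,\mu)$ vanishes. Therefore
\[
2Q\,\mathcal DQ=(JQ)^2\qquad\text{in }\R[[t]][\mu].
\]
Since $y$ and $\nabla w$ are independent at $\zeta$, the quadratic $Q$ has two roots in $\mathbb C[[t]]$, and their difference is a unit. The polynomial $JQ$ has degree at most two and vanishes at both roots. So $JQ/Q$ does not depend on $\mu$.

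In other words, following $\Psi_t$ by a flow of $Y$ does not change the series $J(\log|y|\circ\Psi_t)$. Neither does a flow of $X_0$, which preserves $|y|$. By induction on $k$, this series is a constant $c$ independent of $\Psi_t$. Hence $JG=cG(\zeta)$ for all $G=Z_1\cdots Z_k|y|$.

Let $\mathcal A_d$ be the span of products of $d$ such functions, so that $JG=dcG(\zeta)$ on $\mathcal A_d$. We have $|y|^2\in\mathcal A_2$, $Y\mathcal A_d\subset\mathcal A_d$ and $X_1\mathcal A_d\subset\mathcal A_{d+1}$, because $X_1=|y|X_0$. A function $G\in\cQ$ formed with $d-2$ operators $X_1$ lies in $\mathcal A_d$ and is homogeneous of degree $d-\deg G$ in $y$. By Euler's identity, $(J-c(0,y),c)$ solves \eqref{asym}. So $c=0$ and $J=0$. Then $\mathcal D$ is a derivation, it annihilates $\cQ$, and $J'=0$.
\end{proof}

The Hamiltonian fields of the functions $Z_1\cdots Z_k|y|$ are iterated brackets of $X_0$ and $Y$. The case $J=0$ of the lemma therefore shows that these brackets span $\R^{2N}$ on $\cG$.

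A \emph{block} is a solution in $\cG$ on which $\rho$ takes successive constant values $\rho_i\in\{1,2\}$ for times $t_i>0$. Let $\Psi_t$ be the corresponding composition of flows. Let $G_i$ be $|y|-\rho_iw$ composed with the first $i-1$ flows, and let $X_{G_i}$ be its Hamiltonian field. Since the flows are symplectic,
\begin{equation}\label{dt}
\partial_{t_i}\Psi_t=D\Psi_t\,X_{G_i}.
\end{equation}
The block is \emph{regular} if, at its initial point $\zeta$, no $\mathcal D\ne0$ annihilates all the $G_i$. This is an open condition, as one may normalize $|J|^2+|J'|=1$. For a regular block, $t\mapsto\Psi_t(\zeta)$ is a submersion. Hence \emph{the two endpoints of a regular block can be moved slightly and independently by adjusting $t$.}

\begin{lemma}\label{lem:block}
Every $\zeta\in\cG$ is the initial point of arbitrarily short regular blocks.
\end{lemma}

\begin{proof}
Among the blocks from $\zeta$ of length less than $\e$, choose one, with map $\Psi$, that maximizes the dimension of the span of the $2$-jets of the $G_i$ at $\zeta$. Appending short pieces does not enlarge this span. So if $\mathcal D$ annihilates the $G_i$, it annihilates $(|y|-\rho w)\circ\Psi'\circ\Psi$ for $\rho=1,2$ and every short block $\Psi'$. Hence it annihilates $|y|\circ\Psi'\circ\Psi$. Differentiate in the times of $\Psi'$ at $0$ and apply Lemma \ref{lem:alg} at $\Psi(\zeta)$. This gives $\mathcal D=0$.
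\end{proof}

\begin{lemma}\label{lem:nondeg}
A loop containing a regular block can be made nondegenerate by an arbitrarily small change of the times of that block.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the period map based at the initial point $\zeta$ of the block. Near the given times, $\mathcal M=\{t:\Phi_t(\zeta)=\zeta\}$ is a manifold. Its tangent vectors are the $\tau$ for which $G=\sum\tau_iG_i$ satisfies $\nabla G(\zeta)=0$. Put $A=D\Phi_t(\zeta)$, and choose $t\in\mathcal M$ at which the rank of $A-I$ is maximal.

Let $AJ=J$. The kernels of $A-I$ form a smooth bundle near $t$. So the derivative $\dot A$ in a tangent direction $\tau$ maps $J$ into the range of $A-I$. Since $A$ preserves the symplectic form $\omega$, this range is $\omega$-orthogonal to $J$. By \eqref{dt}, $\dot A=A\,DX_G(\zeta)$. Therefore
\[
0=\omega(J,\dot AJ)=\omega(J,DX_G(\zeta)J)=\pm D^2G(\zeta)(J,J).
\]
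Thus, on the span of the $G_i$, the functional $G\mapsto D^2G(\zeta)(J,J)$ vanishes whenever $\nabla G(\zeta)=0$. It then equals $-\nabla G(\zeta)\cdot J'$ for some $J'$. Regularity gives $J=0$.
\end{proof}

\subsection{A recurrent admissible flow}

Weight can be added to the string but not removed from it. To overcome this, we construct a recurrent flow that already carries some extra weight. Only here do we use $m<1$.

\begin{lemma}\label{lem:rec}
There are $b_1,b_2\in C_c^\infty(\cL)$, with $|b_1|\le\frac12$ and $0\le b_2\not\equiv0$, such that almost every point of $\{b_2>0\}$ is forward recurrent for $\tilde X=(1+b_1)X+b_2Y$.
\end{lemma}

\begin{proof}
{\it Step 1: $\tilde X$ can be made divergence free.}
The flow $X^s$ of $X$ preserves $h=|y|-w$. For small $0<\e\le\tau$ put $h_0=3\tau-1$ and
\[
\mathcal B=\{|h-h_0|<\tau\},\qquad \mathcal S=\mathcal B\cap\{Xw=0,\ |w-1|<\e\}.
\]
The set $\mathcal S$ is relatively compact, and $\tau<|y|<5\tau$ on it. If $\tau$ is small, then $X^2w=|\nabla w|^2/|y|+D^2w(\hat y,\hat y)>0$ on $\overline{\mathcal S}$. Choose $\sigma>0$, independent of $\e$, such that the arcs $X^s\zeta$, $|s|\le\sigma$, $\zeta\in\overline{\mathcal S}$, lie in $\cL\cap\{X^2w>0\}$. Then take $\e$ so small that $w>1$ at their ends. As $Xw$ increases along the arcs, they identify $\mathcal S\times(-\sigma,\sigma)$ with an open tube.

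Let $\phi$ be smooth, with $\phi'<0$ on $(-\infty,1)$ and $\phi=0$ on $[1,\infty)$. Let $I$ be the function on the tube that equals $\int\phi(w)\,ds$ on each arc. There is $I_0>0$ such that $I\ge I_0$ on all arcs with $\min w\le1-\e/2$. Choose a smooth $\chi(I,h)\ge0$ with $\chi(0,h_0)>0$, vanishing if $I\ge I_0$ or $|h-h_0|\ge\tau/2$. Then $b_2=-\chi(I,h)\phi'(w)$ is nonnegative, nontrivial and compactly supported in the tube. Since $Yh=Xw$,
\[
Yb_2=-\chi_I\,\phi'(w)\,YI-\chi_h\,X(\phi(w)).
\]
Here $\chi_I$ and $\chi_h$ are constant on each arc, so the last term has integral zero on each arc. So does the first: $X^s$ is symplectic and preserves $I$, whence
\[
\int\phi'(w)\,YI\,ds=\pm\int\{\phi(w),I\}\circ X^s\,ds=\pm\{I,I\}=0 .
\]
Thus $Xb_1=-Yb_2$ has a solution compactly supported in the tube, and ${\rm div}\,\tilde X=Xb_1+Yb_2=0$. Multiplying $\chi$ by a small constant gives $|b_1|\le\frac12$.

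{\it Step 2: recurrence.}
The set $\mathcal B$ is $\tilde X$-invariant, and $x$ is bounded on it. It has finite volume, and
\[
|\mathcal B\cap\{|x|<2r\}|\le Cr^{N-m(N-1)}=o(r)\qquad(r\to0).
\]
An orbit that starts in $\{|x|>2r\}$ and approaches $x=0$ spends time at least $r/2$ in $\{|x|<2r\}$. By Fubini's theorem and preservation of volume, the initial points whose orbits do so before time $t_*$ have measure at most $2t_*\,o(r)/r$. So almost no orbit approaches $x=0$ in finite time. On orbits that stay away from $x=0$, $|\dot y|$ is bounded. Since $|\mathcal B\cap\{|y|<2r\}|\le Cr^N$, the same argument applies to $y=0$. Hence almost every orbit in $\mathcal B$ is complete, and Poincar\'e's recurrence theorem applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:loop}}

{\it Step 1: an admissible loop containing a regular block.}
Take a ball $B\subset\cG\cap\{b_2>0\}$ and a regular block in $B$. There are neighbourhoods $B_1,B_2\subset B$ of its endpoints such that every point of $B_1$ is joined to every point of $B_2$ by a regular block. Let $\mathcal O$ be the set of points reached from $B_2$ by admissible paths. It is open.

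Consider the smooth vector fields on $B$ whose forward local flows preserve $\overline{\mathcal O}\cap B$. This class is stable under limits, under multiplication by positive functions and, by the Lie--Trotter formula, under sums. It contains $X+\lambda Y$ for all $\lambda\ge0$, hence $X$ and $Y$.

It also contains $-\tilde X$. Indeed, orbits of $\tilde X$ are admissible after a change of time. If $\zeta\in\mathcal O$ and $\tilde X^{t_j}\zeta\to\zeta$ with $t_j\to\infty$, then $\tilde X^{-s}\zeta=\lim\tilde X^{t_j-s}\zeta\in\overline{\mathcal O}$. Such points $\zeta$ are dense in $\overline{\mathcal O}\cap B$ by Lemma \ref{lem:rec}.

As $b_2>0$ on $B$, the class therefore contains $\pm X$ and $\pm Y$. Their brackets span $\R^{2N}$, so by the Chow--Rashevskii theorem \cite{AS} their flows connect any two points of $B$. Hence $B\subset\overline{\mathcal O}$. In particular $\mathcal O$ meets $B_1$, which gives the loop.

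{\it Step 2: inserting blocks.}
Suppose a loop contains a regular block $\Psi$ and lies in $\cL$ at finitely many given times outside $\Psi$. Move the final point of $\Psi$ slightly, so that the continuation with the same $\rho$ lies in $\cG$ at those times. Going forward, insert a very short regular block at each of them. The path now ends near the initial point of $\Psi$, and we close it by adjusting the times of $\Psi$. The whole perturbation is arbitrarily small. Repeating the procedure with one of the new blocks in the role of $\Psi$, we can also treat given times inside $\Psi$.

{\it Step 3: the case $N\ge3$.}
Since $\dot x$ is a Lipschitz unit vector, the set $\Delta$ of pairs $s\ne s'$ with $x(s)=x(s')$ is compact. The corresponding sets for nearby loops lie near $\Delta$. For $(s,s')\in\Delta$, each of the two open arcs between $s$ and $s'$ contains a critical point of $w\circ x$, where the loop lies in $\cL$. By compactness and Step 2, we may assume that both arcs contain a regular block for every $(s,s')\in\Delta$.

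Let $\mathcal M$ be the manifold of nearby loops obtained by varying the initial point and the times of these blocks. Parametrize each smooth piece proportionally to its length. For $(s,s')$ near $\Delta$, the two blocks allow us to move $x(s')$ in any direction while $x(s)$ stays fixed. So, on each pair of smooth pieces, the equation $x(s)=x(s')$ defines a manifold of dimension $\dim\mathcal M+2-N<\dim\mathcal M$. Its projection to $\mathcal M$ is null. Hence there is a simple admissible loop containing a regular block. Simplicity is an open condition, so Lemma \ref{lem:nondeg} completes the proof.

{\it Step 4: the case $N=2$.}
Crossings cannot be removed in the plane, so we start from a different loop. The analytic curve $\Sigma=\{w=1\}$ has finitely many inflection points. The boundary of its convex hull therefore consists of finitely many arcs of $\Sigma$ and bitangent segments. It solves \eqref{S} with $y=\dot x$ and $\rho=\text{curvature}/|\nabla w|\ge0$, and it lies in $\cL$ on the closure of $\{\rho>0\}$.

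The function $\rho$ is not constant on these arcs. Otherwise the curvature equals $c|\nabla w|>0$ on all of $\Sigma$. By Euler's identity, the support function $\mathsf h$ of $\Sigma$ then satisfies $\mathsf h''+\mathsf h=\mathsf h/(cm)$. Integration gives $cm=1$, so $\mathsf h$ and $a$ are constant, a contradiction.

Fix a subarc $\Gamma$ on which $\rho>0$ and $\dot\rho\ne0$. On $\Gamma$, perturb both the density and the speed: $\dot x=\lambda(s)\hat y$. After reparametrization this is again of the form \eqref{S}. We claim that the final point depends submersively on these perturbations. If not, symplectic duality gives a nonzero solution $(\xi,\pi)$ of the linearized system with $\nabla w\cdot\xi=0$ and $y\cdot\pi=0$ on $\Gamma$. Then $\xi=\psi y$ and $\pi=\dot\xi=\dot\psi y+\psi\rho\nabla w$, so $\psi$ is constant. The equation $\dot\pi=\rho D^2w\,\xi$ gives $\psi\dot\rho=0$. Hence $\xi=\pi=0$, which proves the claim.

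Thus $\Gamma$ can play the role of $\Psi$ in Step 2. After inserting a regular block and applying Lemma \ref{lem:nondeg}, we have a simple nondegenerate loop with $\rho\ge0$, lying in $\cL$ on the closure of $\{\rho>0\}$. By nondegeneracy it persists when $\rho$ is replaced by $\rho+\e$. Then $(x,y/\e)$ is the required loop, with density $1+\rho/\e$. \qed

\section{The forces between bumps}\label{sec4}

Let $R\in\mathcal R$ be large; in Theorem \ref{thm1} we take $\mathcal R=(1,\infty)$. Define $\ell$ by $U(\ell/2)^2=R^{-m}$. Put $\alpha=2$ for the logarithm and $\alpha=1$ for powers. Then $\ell^\alpha$ is comparable to $\log R$, and
\[
U(\lambda\ell/2)^2=R^{-m\lambda^\alpha+o(1)}\qquad\text{uniformly for bounded }\lambda .
\]
A \emph{configuration} is a finite set $\bz=\{z_i\}$ in $\{R/C_0\le|x|\le C_0R\}$ with mutual distances at least $\ell/2$, where $C_0$ is fixed. All estimates below are uniform in $\bz$ as $R\to\infty$. Put
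\[
d(x)={\rm dist}(x,\bz),\quad U_i=U(\cdot-z_i),\quad U_\bz=\textstyle\sum U_i,\quad \mathcal N(u)=-\Delta u+Vu-f(u).
\]
Let $\Xi$ be the product of $\nabla U$ with a radial cut-off supported in the unit ball, and let $\Xi_i=\Xi(\cdot-z_i)$. Fix $\sigma\in(0,1)$ with $f'\le V_0/2$ on $[-\sigma,\sigma]$, and a large $r_0\ge1$ with $U(r_0)^{1/2}\le\sigma/4$.

\begin{lemma}\label{lem:proj}
There is $\kappa>0$ such that the problem
\[
\mathcal N(u)=\sum_i c_i\cdot\Xi_i,\qquad \int(u-U_\bz)\,\Xi_i=0\ \text{ for all }i,\qquad |u-U_\bz|_\infty\le R^{-\kappa}
\]
has a unique solution $(u,(c_i))$. It depends continuously on $\bz$, with $u$ in $C^1_{\rm loc}$, and $0\le u\le Ce^{-\kappa d}$.
\end{lemma}

\begin{proof}
Suppose that $b\ge V_0/2$ on $\{d\ge r_0\}$, and that $b(z_i+\cdot)\to V_\infty-f'(U)$ locally uniformly, uniformly in $i$. We claim that bounded solutions of
\[
-\Delta\varphi+b\varphi=E+\sum c_i\cdot\Xi_i,\qquad \int\varphi\,\Xi_i=0,
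\]
satisfy
\begin{equation}\label{lin}
|\varphi|_\infty+\max|c_i|\le C|E|_\infty .
\end{equation}
Here the domain is $\RN$, or a ball $B(0,r)$ with $r\ge2C_0R$ and zero boundary values. If the claim fails, normalize the left side to $1$, with $|E|_\infty\to0$. The maximum principle on $\{d>r_0\}$ gives an $i$ with $\sup_{B(z_i,r_0)}|\varphi|+|c_i|\ge1/3$. Translating, we obtain a nontrivial bounded limit with $-\Delta\varphi+(V_\infty-f'(U))\varphi=c\cdot\Xi$ and $\int\varphi\,\Xi=0$. Testing with $\nabla U$ gives $c=0$. Lemma \ref{lem:U} then gives $\varphi=0$, a contradiction.

For $u=U_\bz+\varphi$ our equation has this form, with
\[
b=V-\int_0^1f'(U_\bz+t\varphi)\,dt,\qquad E=(V_\infty-V)U_\bz+f(U_\bz)-\sum f(U_i).
\]
Since $f$ is locally $\frac12$-H\"older, \eqref{A2} and the separation of the points give $|E|_\infty\le R^{-2\kappa}$ for some $\kappa>0$. On a ball, $U_\bz$ has a positive lower bound. As $f'$ has at most a logarithmic singularity, $b$ is bounded there and depends continuously on $\varphi$. Now \eqref{lin}, the Fredholm alternative and Schauder's theorem give a solution with $|\varphi|_\infty\le R^{-\kappa}$ on every large ball. We let the radius tend to infinity.

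Uniqueness follows by applying \eqref{lin} to the difference of two solutions. Continuity follows from uniqueness and local compactness. Finally, $u>0$ on $\{d\le r_0\}$, and elsewhere $-\Delta u+b'u=0$ with $b'\ge V_0/2$. Comparison gives $0\le u\le C\sum e^{-\sqrt{V_0/2}\,|x-z_i|}\le Ce^{-\kappa d}$, after decreasing $\kappa$ if necessary.
\end{proof}

\begin{lemma}\label{lem:bar}
There is $A_0>0$ such that, with $\delta=A_0/\log R$ and $\varsigma=Ce^{-\kappa\log^2R}$,
\[
\max_iU_i^{1+\delta}-\varsigma\le u\le\sum_iU_i^{1-\delta}+\varsigma\qquad\text{on }D=\{r_0\le d\le\log^2R\}.
\]
\end{lemma}

\begin{proof}
The inequalities hold on $\partial D$ by Lemma \ref{lem:proj}, because $\delta\gg R^{-\kappa}$. All the functions take values in $[-\sigma,\sigma]$, where $s\mapsto Vs-f(s)$ is increasing. So it suffices to show that $\mathcal N(U_i^{1+\delta})\le0\le\mathcal N(\sum U_i^{1-\delta})$ on $D$.

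With $\tilde f(s)=f(s)/s$ and $v=U^{1-t}$, we compute
\[
\frac{-\Delta v+V_\infty v-f(v)}v=tV_\infty+t(1-t)|\nabla\log U|^2+\big[(1-t)\tilde f(U)-\tilde f(v)\big].
\]
The bracket vanishes for the logarithm. For powers its modulus is at most $|t|V_\infty/2$ when $|t|\le\frac12$ and $|x|\ge r_0$, since $r_0$ is large. As $|V-V_\infty|\le CR^{-m}\ll\delta$ on $D$, the choice $t=-\delta$ gives the first inequality.

For the second, let $S=\sum U_i^{1-\delta}$ and $\theta_i=U_i^{1-\delta}/S$. Then
\[
\frac{\mathcal N(S)}S\ge\frac{\delta V_\infty}4+\frac\delta2\sum\theta_i|\nabla\log U_i|^2-\mathcal E,
\]
where $\mathcal E=S^{p-1}(1-\sum\theta_i^p)$ for powers and $\mathcal E=2\sum\theta_i\log(1/\theta_i)$ for the logarithm. Where $d\le\ell/8$, one term of $S$ dominates the others by a power of $R$, so $\mathcal E=o(\delta)$. Where $d\ge\ell/8$, $S$ is bounded by a negative power of $R$, which settles the power case. For the logarithm, Jensen's inequality gives
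\[
\mathcal E\le\frac\delta2\sum\theta_i|x-z_i|^2+2\log\sum e^{-\delta|x-z_i|^2/4}.
\]
The last sum is at most $1$ for large $A_0$, because $d\ge\ell/8$, the points are $\ell/2$-separated, and $\delta\ell^2$ is comparable to $A_0$. Since $|\nabla\log U_i|=|x-z_i|$, the proof is complete.
\end{proof}

Introduce the stress tensor
\[
\mathbb T=\Big(\tfrac12|\nabla u|^2+\tfrac12Vu^2-\int_0^uf\Big)I-\nabla u\otimes\nabla u,\qquad {\rm div}\,\mathbb T=\mathcal N(u)\nabla u+\tfrac12u^2\nabla V .
\]
Lemmas \ref{lem:proj} and \ref{lem:bar} and interior gradient estimates give, for bounded $\lambda\ge\frac12$,
\begin{equation}\label{crude}
|\mathbb T|\le R^{-m\lambda^\alpha+o(1)}\qquad\text{on }\{d\ge\lambda\ell/2\}.
\end{equation}
Let $\mathcal C_i=\{x:|x-z_i|=d(x)\le\log^2R\}$. These cells are convex, and their boundaries have area at most $R^{o(1)}$. With $e=\widehat{z_j-z_i}$, define the force
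\[
\bF_{ij}=\int_{\mathcal C_i\cap\mathcal C_j}\mathbb Te=-\bF_{ji}.
\]
We need only its direction and the logarithm of its size. Both are recorded by the injective map
\[
\Theta(\bF)=\Big(\frac{\log(1/|\bF|)}{m\log R}\Big)^{1/\alpha}\hat\bF,\qquad0<|\bF|<1 .
\]

\begin{lemma}\label{lem:force}
Let $|z_j-z_i|=\lambda\ell$ with $\lambda$ bounded. Suppose that no other point of $\bz$ lies within distance $0.55\lambda\ell$ of the midpoint $x_0$. Then $\Theta(\bF_{ij})=(z_j-z_i)/\ell+o(1)$.
\end{lemma}

\begin{proof}
In $B(x_0,\lambda\ell/100)$ the face $\mathcal C_i\cap\mathcal C_j$ coincides with the bisecting hyperplane. There $U_i^{\pm\delta}$ and $U_j^{\pm\delta}$ are bounded, so Lemma \ref{lem:bar} gives
\begin{equation}\label{two}
C^{-1}\le u/(U_i+U_j)\le C .
\end{equation}
Let $\mu=|U'/U|(\lambda\ell/2)$. For $x$ on the face with $|x-x_0|\le\ell^{3/4}$, consider $v(\xi)=u(x+\xi/\mu)/U_i(x)$. We have $\mu^{-2}(V-f(u)/u)\to1$ locally uniformly in $\xi$. So, along subsequences, $v$ converges in $C^1_{\rm loc}$ to an entire solution of $\Delta v=v$ with $C^{-1}\le v/\cosh(\xi\cdot e)\le C$.

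Positive entire solutions of $\Delta v=v$ have the form $\int_{S^{N-1}}e^{\xi\cdot\theta}d\nu(\theta)$ for a positive measure $\nu$ \cite{CL}. As $v$ is bounded on $e^\perp$, it equals $a_+e^{\xi\cdot e}+a_-e^{-\xi\cdot e}$ with $C^{-1}\le a_\pm\le C$. Substituting,
\[
\mathbb T(x)e=\mu^2U_i(x)^2\big(2a_+a_-\,e+o(1)\big).
\]
Since the subsequence was arbitrary, this holds uniformly on the disc $|x-x_0|\le\ell^{3/4}$, with a coefficient $a_+a_-$ depending on $x$ and lying between positive constants. The disc therefore contributes $R^{-m\lambda^\alpha+o(1)}(e+o(1))$ to $\bF_{ij}$, and this contribution has size at least $C^{-1}U_i(x_0)^2$.

The rest of the face contributes $o(U_i(x_0)^2)$. Indeed, for $\ell^{3/4}\le|x-x_0|\le\lambda\ell/200$, \eqref{two} and gradient estimates give $|\mathbb T|\le C\mu^2U_i(x)^2\le C\mu^2e^{-\kappa\sqrt\ell}U_i(x_0)^2$. Beyond that radius $d\ge(1+\kappa)\lambda\ell/2$, and \eqref{crude} applies.
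\end{proof}

Suppose that certain pairs satisfying the hypothesis of Lemma \ref{lem:force} are declared \emph{links}, written $i\sim j$. Let $\partial'\mathcal C_i$ be the part of $\partial\mathcal C_i$ outside the faces of links, with outer normal $\mathsf n$. Define the \emph{weight}
\[
\bW_i=\frac12\int_{\mathcal C_i}u^2\nabla V-\int_{\partial'\mathcal C_i}\mathbb T\mathsf n .
\]
The divergence theorem gives $\sum_{j\sim i}\bF_{ij}-\bW_i=\big(\int\nabla u\otimes\Xi_i\big)c_i$, and this matrix tends to a positive multiple of $I$. Hence
\begin{equation}\label{bal}
c_i=0\iff\sum_{j\sim i}\bF_{ij}=\bW_i .
\end{equation}
The forces of the links and the weights depend continuously on $\bz$. By \eqref{A2} and Lemma \ref{lem:proj},
\begin{equation}\label{grav}
\frac12\int_{\mathcal C_i}u^2\nabla V=\fg\big(\nabla w(z_i/R)+o(1)\big),\qquad\fg:=\tfrac12R^{-1-m}\int U^2 .
\end{equation}

\section{Solutions with finitely many bumps}\label{sec5}

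Let $(\bar x,\bar y)$ be the loop of Proposition \ref{prop:loop}, with density $\rho$ and length $L$. We choose first a small $\eta>0$, then a large integer $n$, and finally let $R\to\infty$. Constants $C$, and those in $O(1/n)$, do not depend on $\eta$ or $n$.

\subsection{The configurations}

Put $K=\lfloor LR/\ell\rfloor$, $s_j=jL/K$ and $T=\fg K/L=R^{-m+o(1)}$. Divide $[0,L]$ into $n$ equal intervals $I_\nu$, and put $m_\nu=\int_{I_\nu}(\rho-1)$. For each $\nu$ with $m_\nu>0$, let $s_{j_\nu}$ be a node nearest to the midpoint of $I_\nu$. Let $M_\nu$ be any integer with $M_\nu L/K\to m_\nu$.

The unknowns are vectors
\[
\beta_0,\dots,\beta_{K-1},\qquad\gamma_1,\dots,\gamma_K,\qquad\vartheta_{\nu,i}\quad(1\le i\le M_\nu),
\]
each in the closed ball of radius $\eta$ in $\RN$. Set $\gamma_0=0$ and consider
\begin{equation}\label{pert}
\begin{gathered}
\dot x=\widehat{q+\gamma_j}+\beta_j\ \text{ on }[s_j,s_{j+1}),\qquad\dot q=\rho\nabla w(x),\\
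x(L)=x(0),\qquad q(L)+\gamma_K=q(0).
\end{gathered}
\end{equation}
Regard the step functions $\beta,\gamma\in L^\infty(0,L)$ and the vector $\gamma_K$ as parameters. By nondegeneracy and the implicit function theorem, \eqref{pert} has a solution within $C\eta$ of $(\bar x,\bar y)$ in $W^{1,\infty}$, depending continuously on the parameters. Put
\[
z_j=Rx(s_j),\qquad y_j=q(s_j)+\gamma_j .
\]
Then $z_K=z_0$, $y_K=y_0$, and
\begin{equation}\label{step}
(z_{j+1}-z_j)/\ell=\hat y_j+\beta_j+o(1).
\end{equation}

Let $e_\nu$ be the direction of $-\nabla w(x(s_{j_\nu}))$, and put $\lambda_i=|\Theta(i\fg e_\nu)|$. The $\nu$-th pendant starts at the \emph{root} $z_{\nu,M_\nu+1}:=z_{j_\nu}$ and consists of the points
\begin{equation}\label{pend}
z_{\nu,i}=z_{\nu,i+1}+\lambda_i\ell\,(e_\nu+\vartheta_{\nu,i}),\qquad i=M_\nu,\dots,1 .
\end{equation}
We have $1\le\lambda_i\le C$ and $\lambda_{i+1}-\lambda_i=o(1)$, while $\lambda_i=1+o(1)$ for $i\ge M_\nu/2$. The links are the consecutive pairs along the loop and along each pendant, root included.

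\begin{lemma}\label{lem:geo}
These points form a configuration, and every link satisfies the hypothesis of Lemma \ref{lem:force}. The weight of a point $z$ is $\fg(\nabla w(z/R)+o(1))$, except that a bounded number of points, within distance $C\ell$ of the roots, have an additional error $o(T)$.
\end{lemma}

\begin{proof}
The curve $\bar x$ is simple and $C^{1,1}$, so $x$ is uniformly bi-Lipschitz for small $\eta$. Each pendant has length at most $CR/n$, and the roots are at least $R/(Cn)$ apart. Within distance $CR/n$ of a root, the links of the loop have a common direction up to $C\eta+O(1/n)$, and so do the links of the pendants. By admissibility, these two directions can be chosen with $|\cos|\le\frac14$. Hence different pendants are at least $R/(Cn)$ apart, and a point of a pendant at distance $r$ from its root is at distance at least $0.9r$ from the loop.

Thus, in any ball of radius $C\ell$, the points are a small perturbation of one of two models. The first is an equally spaced straight row, possibly with an end. The second, which occurs only near roots, is a row of spacing $\ell$ with a half-row of spacing $\ell$ attached at an angle with $|\cos|\le\frac14$. In both models unlinked points are at least $\sqrt{3/2}\,\ell$ apart, and the midpoint of a link is at least one link length away from all other points. This proves the first assertion and shows that $d\ge0.55\ell$ on each $\partial'\mathcal C_i$. By \eqref{crude}, the flux through $\partial'\mathcal C_i$ is at most $R^{-1.1m+o(1)}=o(T)$.

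Now let $z_i$ be farther than $C\ell$ from the roots. We claim that $d\ge3\ell/(2m)$ on $\partial'\mathcal C_i$. Otherwise some open ball of radius less than $3\ell/(2m)$ contains no point of $\bz$, and has $z_i$ and an unlinked point $z_j$ on its boundary. These two points lie in one nearly straight row. An intermediate point of the row is within $C(\eta+1/n)\ell$ of the segment $[z_i,z_j]$ and at least $\ell/2$ from its ends. It therefore lies inside the ball, a contradiction. By \eqref{crude} the flux is now at most $R^{-3+o(1)}=o(\fg)$, and \eqref{grav} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $\bF_j$ be the force of the link from $z_j$ to $z_{j+1}$, and $\bF_{\nu,i}$ that of the link from $z_{\nu,i+1}$ to $z_{\nu,i}$. Let $\bS_{\nu,i}$ be the total weight of $z_{\nu,1},\dots,z_{\nu,i}$. Let $\widetilde\bW_j$ be the weight of $z_j$, increased by $\bS_{\nu,M_\nu}$ if $j=j_\nu$. Define a continuous map of the unknowns by
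\begin{align*}
\beta_j'&=\beta_j+\Theta(Ty_j)-\Theta(\bF_j),\\
\gamma_j'&=\frac1T\sum_{l=1}^j\widetilde\bW_l-\int_0^{s_j}\rho\,\nabla w(x)\,ds,\\
\vartheta_{\nu,i}'&=\vartheta_{\nu,i}+\lambda_i^{-1}\big(\Theta(-\bS_{\nu,i})-\Theta(\bF_{\nu,i})\big).
\end{align*}

Since $\Theta(Ty_j)=\hat y_j+o(1)$, Lemma \ref{lem:force} and \eqref{step} give $\beta'_j=o(1)$. The exceptional points of Lemma \ref{lem:geo} enter $\bS_{\nu,i}$ only when $i\ge M_\nu/2$, and then $o(T)=o(i\fg)$. As the pendant has length at most $CR/n$,
\[
\bS_{\nu,i}=i\fg\big(\nabla w(x(s_{j_\nu}))+O(1/n)+o(1)\big).
\]
With Lemma \ref{lem:force} and \eqref{pend}, this gives $\vartheta'_{\nu,i}=O(1/n)+o(1)$. Finally, $\fg/T=L/K$. So in $\gamma_j'$ the weights of the $z_l$ form a Riemann sum for $\int_0^{s_j}\nabla w(x)$, and the pendants contribute $\int_0^{s_j}(\rho-1)\nabla w(x)+O(1/n)+o(1)$. Hence $\gamma_j'=O(1/n)+o(1)$.

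For $n$ and then $R$ large, the map sends the product of the balls of radius $\eta$ into itself. By Brouwer's theorem it has a fixed point. There, since $\Theta$ is injective,
\[
\bF_j=Ty_j,\qquad T(y_j-y_{j-1})=\widetilde\bW_j,\qquad\bF_{\nu,i}=-\bS_{\nu,i}.
\]
Together with $y_K=y_0$, these identities give the balance \eqref{bal} at every point. So all $c_i$ vanish, and $\mathcal N(u)=0$.

The solution $u\ge0$ decays exponentially. Hence $u\in H^1(\RN)$ and $uf(u)\in L^1(\RN)$. It is positive by V\'azquez's strong maximum principle \cite{Va}, which applies because $\Delta u\le Cu|\log u|$ where $u$ is small. It has
\[
K+\sum M_\nu=(1+o(1))\frac R\ell\int_0^L\rho
\]
bumps, at mutual distances at least $\ell/2$, and $|u-U_\bz|_\infty\le R^{-\kappa}$. This gives infinitely many values of $k$.

If $\mathcal R=(1,\infty)$ and $k$ is large, choose $R$ with $(R/\ell)\int_0^L\rho=k$. Some $m_\nu$ is positive, since a loop with $\rho\equiv1$ is degenerate under time shifts. Changing that $M_\nu$ by $o(k)$ makes the number of bumps exactly $k$. \qed

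\section{A solution with infinitely many bumps}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
Choose $R_l\in\mathcal R$ with $R_1$ large and $R_{l+1}\ge R_l^2$. Let $\bz$ be a union of configurations from Section \ref{sec5} at the scales $R_1,\dots,R_\Lambda$. The proof of Lemma \ref{lem:proj} applies to $\bz$, uniformly in $\Lambda$. It gives $u=U_\bz+\varphi$ with $|\varphi|_\infty\le R_1^{-\kappa}$ and $0\le u\le Ce^{-\kappa d}$.

Let $\chi_l$ be a cut-off equal to $1$ on $\Omega_l=\{R_l/(2C_0)\le|x|\le2C_0R_l\}$ and supported in $\{R_l/(3C_0)\le|x|\le3C_0R_l\}$. On the support of $\nabla\chi_l$, both $\varphi$ and $\nabla\varphi$ are exponentially small in $R_l$. Moreover $|\chi_lE|_\infty\le CR_l^{-2\kappa}$. Applying \eqref{lin} to $\chi_l\varphi$, we obtain
\begin{equation}\label{loc}
|u-U_\bz|\le R_l^{-\kappa}\qquad\text{on }\Omega_l .
\end{equation}
All later estimates of Sections \ref{sec4} and \ref{sec5} take place within distance $\log^2R_l+1$ of the $l$-th configuration. By \eqref{loc} they hold at every scale, uniformly in $\Lambda$. Brouwer's theorem, applied to the unknowns of all $\Lambda$ scales at once, gives a solution $u_\Lambda$ of \eqref{P}.

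Let $\Lambda\to\infty$. Along a diagonal subsequence, the finitely many points at each scale converge, and $u_\Lambda$ converges in $C^1_{\rm loc}$ to a bounded solution $u\ge0$. The limit satisfies \eqref{loc} for every $l$, and it is positive by the strong maximum principle. The points at scale $R_l$ are at distance at least $\ell(R_l)/2\to\infty$ from all the others. This proves the theorem.
\end{proof}

\end{document}
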